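\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newtheorem{de}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\fin}{\ \rule{0.5em}{0.5em}}
\newenvironment{rem}{\begin{remk}\normalfont}{\fin\end{remk}}
\newenvironment{exam}{\begin{ex}\normalfont}{\fin\end{ex}}
\newcommand{\dem}{\noindent{\sc Proof. }}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{$\bullet$ Step #1}\par\nopagebreak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title{\bf The Jeltsch--Smit conjecture: counterexamples and a corrected
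accuracy barrier for multi-level schemes approximating the equation
$\frac{\partial}{\partial t}=c\,\frac{\partial}{\partial x}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a stable difference scheme of order $p$ with $k+1$ time levels for
the advection equation, and let $R$ and $S$ be the numbers of stencil points
downwind and upwind of the characteristic through the updated point.
A conjecture dating from 1985 asserts that $p\le 2\min\{R,S\}$. We disprove it.
For every irrational Courant number there are explicit stable schemes of
arbitrarily high order with $S=1$, and the inequality also fails for stencils
consisting of all the lattice points of a convex polygon. By means of
Spitzer's factorization for signed measures, we then prove that
$p\le 2S+O(k\sqrt{S\log S})$ for all stable schemes, together with a downwind
analogue. For any fixed number of levels, the conjectured barrier is therefore
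correct to leading order.
\end{abstract}

{\footnotesize\noindent{\sc AMS 2020 subject classifications:}
primary 65M06, 65M12; secondary 47A68, 60G50.}

{\small\tableofcontents}

\section{Introduction}

Let $c$ be a positive number and consider the advection equation
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}=c\,\frac{\partial u}{\partial x}.
\end{equation}
Fix mesh sizes $\Delta t,\Delta x$ and let $\mu=c\,\Delta t/\Delta x$ be the
Courant number. A difference scheme for~\eqref{pde} with $k+1$ time levels is
a relation
\begin{equation}\label{scheme}
\sum_{l=0}^{k}\ \sum_{j=-r_l}^{s_l}a_{lj}\,u(t-l\Delta t,\,x+j\Delta x)=0,
\end{equation}
where $k\ge1$, $r_l\ge0$, $s_l\ge0$ are integers and the $a_{lj}$ are real.
The pairs $(l,j)$ occurring in~\eqref{scheme} form the stencil.
The characteristic through the updated point $(0,0)$ is the line $j=\mu l$.
Let $S$ be the number of upwind points of the stencil ($j>\mu l$) and $R$ the
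number of downwind points ($j<\mu l$). It has been conjectured since 1985
(see~\cite{j85,js87} and the statement in~\cite{jrs}) that the order $p$ of a
stable scheme satisfies
\begin{equation}\label{conj}
p\le 2\min\{R,S\}.
\end{equation}
We refer to this as the Jeltsch--Smit conjecture.

Earlier work covers the following cases:
\begin{itemize}
\item
Order one: inequality~\eqref{conj} then says that the stencil has a point on
each side of the characteristic, which is the condition of Courant, Friedrichs
and Lewy~\cite{cfl};
\item
Semi-discrete schemes: Iserles~\cite{is82} obtained the barrier by the method
of order stars. See Zeng~\cite{zeng} for recent work on discretizations of
Hermite type;
\item
Two levels: Strang~\cite{strang} proved that the centred explicit schemes with
$p=2S$ are stable for $\mu\le1$. Iserles and Strang~\cite{is83} found the
optimal order of explicit and implicit schemes for small $\mu$, and Jeltsch and
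Smit~\cite{js87} proved~\eqref{conj} for $k=1$;
\item
Three levels: after partial results of Jeltsch and Smit~\cite{js91},
Jeltsch, Renaut and Smit~\cite{jrs} used order stars on a Riemann surface to
prove~\eqref{conj} for a class of schemes of maximal accuracy;
\item
More levels: Jeltsch and Kiani~\cite{jk} studied the stability of a particular
family. See also Strang and Iserles~\cite{si83}.
\end{itemize}

Our purpose is to decide~\eqref{conj} for an arbitrary number of levels.
The answer has two parts.

First, \textbf{the conjecture is false} (Theorem~\ref{th-counter}). For every
irrational $\mu$ there are explicit, irreducible, stable schemes of arbitrarily
high order with a single upwind point. Hence no function of $\min\{R,S\}$
bounds $p$. There are also schemes with $p=4S-3$ whose stencil is the set of
lattice points of a convex polygon.

Second, \textbf{it is true to leading order} (Theorem~\ref{th-barrier}).
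Every stable scheme, explicit or implicit, satisfies
$$
p\le 2S+Ck\sqrt{(d+2)\log(d+2)},
$$
where $d\le S$ is the largest number of upwind points on one level and $C$ is
an absolute constant. A similar bound holds downwind. By Strang's schemes,
the factor $2$ cannot be lowered.

The idea behind both parts comes from Lachal~\cite{lachal}, who extended work
of Nishioka~\cite{nish}. He applied Spitzer's identity to random walks governed
by a \emph{signed} measure of mass one, and overcame the exponential growth of
the total variation by analytic continuation. For the pseudo-process driven by
$\partial/\partial t=\pm\partial^N/\partial x^N$ with $N$ even, he found that
the place of first passage over a level is a combination of $N/2$ multipoles.
Now an explicit scheme of order $p$, seen from the characteristic, is a signed
walk whose first non-vanishing moment of positive order has order $N=p+1$.
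In this language, \eqref{conj} reads $\lfloor N/2\rfloor\le\min\{R,S\}$: the
walk should need as many upward jumps as there are multipoles.
We use this picture only as a guide, and proceed as follows:
\begin{itemize}
\item
Splitting the scheme along the characteristic into the ascending and
descending factors of Spitzer's identity, stability providing the continuation;
\item
Changing the descending factor alone, so that all upward jumps but one cancel.
This gives the counterexamples;
\item
Showing that the descending factor differs from the mirror image of the
ascending one only by the $k$th power of a function with positive real part;
\item
Combining this near symmetry with the maximum principle for Laplace
transforms. This gives the corrected barrier.
\end{itemize}

Two questions are left open. We do not determine the optimal size of the
remainder term. Nor do we decide the exact inequality~\eqref{conj} in the
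narrower class where the integer sequences $(r_l)$ and $(s_l)$ are both
concave; see, however, Corollary~\ref{co-convex}.

Section~\ref{sect-settings} contains the definitions and the classical facts we
need. The factorization is carried out in Section~\ref{sect-fact}.
Section~\ref{sect-counter} gives the counterexamples and
Section~\ref{sect-barrier} the corrected barrier. Both of these sections end
with particular cases.

\section{Settings}\label{sect-settings}

\subsection{Order and stability}

We call $\lambda(l,j)=j-\mu l$ the \emph{frequency} of the point $(l,j)$.
We assume throughout that $\mu l\notin\Z$ for $1\le l\le k$. Then distinct
points of the stencil have distinct frequencies, and only $(0,0)$ lies on the
characteristic. Put
$$
\Phi(z,w)=\sum_{l,j}a_{lj}z^jw^l=\sum_{l=0}^k a_l(z)w^l,
\qquad
F(s)=\Phi(e^s,e^{-\mu s})=\sum_{l,j}a_{lj}\,e^{\lambda(l,j)s}.
$$
We identify the scheme with $\Phi$. The function $F$ is the residual
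of~\eqref{scheme} at the origin on the solution $e^{s(x+ct)/\Delta x}$
of~\eqref{pde}. The \emph{torus} is the set $|z|=|w|=1$.

\begin{de}
The scheme has order $p$ if $F$ has a zero of exact multiplicity $N=p+1$ at
$s=0$. It is stable if the following two conditions hold:
\begin{itemize}
\item[(i)] on the circle $|z|=1$, $a_0$ has no zero and has winding number $0$;
\item[(ii)] for $|z|=1$, the polynomial $\Phi(z,\cdot)$ has no zero in $|w|<1$,
and its zeros on $|w|=1$ are simple.
\end{itemize}
It is explicit if $r_0=s_0=0$ and $a_0=1$. It is irreducible if $\Phi$ is
irreducible in $\C[z,z^{-1},w]$.
\end{de}

Condition (i) is the usual normalization, which fixes the updated point of an
implicit scheme. Condition (ii) is the von Neumann root condition for the
amplification factors $1/w$.

\subsection{Stencils}

The stencil is \emph{increasing} if $(r_l)$ and $(s_l)$ are non-decreasing.
It is \emph{convex} if it contains every lattice point of its convex hull;
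this holds in particular when $(r_l)$ and $(s_l)$ are concave. Set
\begin{align*}
S_l&=\#\{j\in\Z:\mu l<j\le s_l\}, & S&=\textstyle\sum_l S_l, & d&=\max_l S_l,\\
R_l^*&=\#\{j\in\Z:-r_l\le j<\mu l\}, & R^*&=\textstyle\sum_l R_l^*, &
d^*&=\max_l R_l^*.
\end{align*}
The frequencies of level $l$ lie in $(\Z-\mu l)\cap[-R_l^*,S_l]$.
We have $R^*=R$ when $s_l\ge\lfloor\mu l\rfloor$ for all $l$, and in general
\begin{equation}\label{Rstar}
R\le R^*\le R+\mu k^2.
\end{equation}

\subsection{Some known results}

\begin{itemize}
\item
\emph{Spitzer's identity}~\cite{spitzer,baxter}. For an explicit scheme with
$F(0)=0$, let $(T_n,Z_n)$ be the walk started at the origin which makes the
step $(l,\lambda(l,j))$, $l\ge1$, with weight $-a_{lj}$. These signed weights
sum to $1$. Let $\tau=\min\{n:Z_n>0\}$. For imaginary $s$ and small $q>0$,
\begin{equation}\label{spitzer}
1-\E\big[q^{T_\tau}e^{sZ_\tau};\tau<\infty\big]
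=\exp\bigg(-\sum_{n\ge1}\frac1n\,\E\big[q^{T_n}e^{sZ_n};Z_n>0\big]\bigg).
\end{equation}
As pointed out in~\cite{lachal}, positivity of the weights is not needed in
identities of this kind. We shall work directly with the right-hand side.

\item
\emph{P\'olya's theorem}~\cite[Chapter~5]{boas}. Let
$G(s)=\sum_m g_ms^m/m!$ be an entire function of exponential type such that
$\limsup_{r\to\infty}r^{-1}\log|G(re^{i\theta})|\le d|\cos\theta|$ whenever
$\cos\theta\ne0$. Then $\int_0^\infty G(s)e^{-\zeta s}\,ds$ extends
holomorphically to $\C\setminus[-d,d]$, and the extension equals
$\sum_m g_m\zeta^{-m-1}$ for large $|\zeta|$.

\item
\emph{Schwarz's lemma in a half-plane}. Let $h$ be holomorphic with $\Re h>0$
in $\Re s>0$, and let $h(k)=1$. Then $|h-1|/|h+1|\le\varrho:=|s-k|/|s+k|$, so
\begin{equation}\label{harnack}
|h(s)|^{\pm1}\le\frac{1+\varrho}{1-\varrho}\le\frac{4}{1-\varrho^2}
=\frac{|s+k|^2}{k\,\Re s}.
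\end{equation}
\end{itemize}

\section{Factorization of a stable scheme}\label{sect-fact}

Let the scheme be stable. Changing its sign if necessary, we assume
$a_0(1)>0$. By (i), $\log a_0(z)=\sum_{j\in\Z}b_jz^j$ on the unit circle, with
real, exponentially decreasing coefficients. Set
$$
U(z)=\exp\sum_{j\ge1}(b_j-b_{-j})z^{-j},\qquad \tilde F(s)=U(e^s)F(s).
$$
Then $Ua_0>0$ on the unit circle, and $U=1$ for an explicit scheme.
Multiplication by $U$ does not raise the powers of $z$. Hence
\begin{equation}\label{Ftilde}
\tilde F(s)=\sum_{\lambda\in\Lambda}\alpha_\lambda e^{\lambda s},
\qquad
\Lambda=\bigcup_{l=0}^k\big((\Z-\mu l)\cap(-\infty,S_l]\big),
\end{equation}
where $\alpha_\lambda$ decreases exponentially as $\lambda\to-\infty$.
Like $F$, the function $\tilde F$ has a zero of multiplicity $N$ at the origin.

\begin{theo}\label{th-fact}
There are an even entire function $G$ of exponential type, and a holomorphic
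function $h$ in $\Re s>0$ satisfying~\eqref{harnack}, such that
\begin{equation}\label{fact}
\tilde F(s)=G(s)\,h(s)^k\quad\mbox{for $\Re s>0$.}
\end{equation}
The function $G$ vanishes at the origin to order at least $N-k$. For some
constant $K$,
\begin{equation}\label{G-bound}
|G(s)|\le K\,e^{d|\Re s|}\bigg(\frac{(k+|s|)^2}{k\,|\Re s|}\bigg)^{k}
\quad\mbox{for $\Re s\ne0$.}
\end{equation}
\end{theo}

\dem
There are three steps. In the first two, $q\in(0,1)$ is fixed and
$F_q(s)=U(e^s)\Phi(e^s,qe^{-\mu s})$. For $\Re s\ge0$ we have
$|F_q(s)|\le Ke^{d\Re s}$, with $K$ independent of $q$.

\step{1}
By (ii), for $|z|=1$ we can write
$$
U(z)\Phi(z,qw)=U(z)a_0(z)\prod_{m=1}^k\big(1-qw\,\omega_m(z)\big),
\qquad|\omega_m(z)|\le1.
$$
On the torus, the sum of the principal logarithms of $Ua_0$ and of these $k$
factors is a continuous, hence smooth, logarithm of the left-hand side.
Its imaginary part is at most $k\pi/2$ in modulus. Its Fourier coefficients are
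absolutely summable, and they are real because the scheme is real.
Substituting $(z,w)=(e^s,e^{-\mu s})$, we obtain for imaginary $s$
\begin{equation}\label{log}
F_q(s)=\exp\sum_\lambda c_\lambda e^{\lambda s},\qquad
\sum_\lambda|c_\lambda|<\infty,\qquad
\Big|\Im\sum_\lambda c_\lambda e^{\lambda s}\Big|\le\frac{k\pi}{2},
\end{equation}
with real $c_\lambda$. Define the ascending and descending factors
$$
B_q(s)=\exp\sum_{\lambda>0}c_\lambda e^{\lambda s}\quad(\Re s\le0),\qquad
A_q(s)=\exp\sum_{\lambda\le0}c_\lambda e^{\lambda s}\quad(\Re s\ge0).
$$
For an explicit scheme and small $q$, $B_q$ is the right-hand side
of~\eqref{spitzer}. Stability has extended it to all $q<1$.
On the imaginary axis $B_q=F_q/A_q$, and this quotient is holomorphic in
$\Re s>0$. By Morera's theorem, $B_q$ extends to an entire function.

\step{2}
For $\Re s\ge0$, put
$$
\ell_q(s)=\sum_{\lambda\le0}c_\lambda e^{\lambda s}
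-\sum_{\lambda>0}c_\lambda e^{-\lambda s},
\qquad\mbox{so that}\qquad F_q(s)=B_q(s)B_q(-s)\,e^{\ell_q(s)}.
$$
The function $\ell_q$ is bounded, and it is real on the positive axis.
For real $\varphi$ we have
$\Im\ell_q(i\varphi)=\sum_\lambda c_\lambda\sin\lambda\varphi$.
By~\eqref{log} and the maximum principle, $|\Im\ell_q|<k\pi/2$ in $\Re s>0$. Set
$$
h_q(s)=\exp\frac{\ell_q(s)-\ell_q(k)}{k},\qquad
G_q(s)=e^{\ell_q(k)}B_q(s)B_q(-s).
$$
Then $F_q=G_qh_q^k$, and $h_q$ satisfies~\eqref{harnack}.
Since $G_q$ is even, it satisfies~\eqref{G-bound}.

\step{3}
On the circle $|s|=r$ we have $|s^2+r^2|=2r|\Re s|$. The maximum principle
applied to $(s^2+r^2)^kG_q(s)$ therefore gives
$$
|G_q(s)|\le Ke^{dr}\bigg(\frac{8(k+r)^2}{3kr}\bigg)^k
\quad\mbox{for $|s|\le r/2$.}
$$
By Montel's theorem, $G_q$ and $h_q$ converge locally uniformly along some
sequence $q\to1$. The limits $G$ and $h$ satisfy \eqref{harnack}, \eqref{fact}
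and~\eqref{G-bound}, and $G$ is even and of exponential type. Finally,
\eqref{harnack} and~\eqref{fact} give $G(s)=O(s^{N-k})$ as $s\to0^+$.
\fin

\begin{rem}\label{rem-gauge}
Let $Y=z^jw^l$ with $l\ge1$ and $\lambda(l,j)<0$. Let $E$ be a real polynomial
with $E(0)=1$ and no zero in the closed unit disc. Multiplying $\Phi$ by $E(Y)$
preserves order and stability. It also preserves $B_q$, since $\log E(Y)$ has
only negative frequencies. But it changes the upwind coefficients. In the next
section we choose $E$ so that all of them but one vanish, and then remove the
factor $E(Y)$ by a perturbation.
\end{rem}

\section{Counterexamples}\label{sect-counter}

We call a scheme \emph{proper} if it is explicit, stable and irreducible, and
if all its extreme coefficients $a_{l,-r_l}$ and $a_{l,s_l}$ are non-zero.

\subsection{A family of stable schemes}

Fix an integer $n\ge2$ and put
$$
\chi(y)=1-\frac{y^n+y^{n+1}}{2},\qquad
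E(y)=\bigg(\frac{\chi(y)}{1-y}\bigg)^{2n}
=\Big(1+y+\dots+y^{n-1}+\frac{y^n}{2}\Big)^{2n}.
$$
If $|y|\le1$ and $\chi(y)=0$, then $y^n=y^{n+1}=1$, so $y=1$. As $E(1)\ne0$,
the polynomial $E$ has no zero in the closed unit disc. Let
$$
\gamma=\min\Big\{4^{-n},\ \frac13\min_{|y|\le1}|E(y)|\Big\}.
$$
Define $Q_\nu(y)=1+y^nP_\nu(y)$, where $P_\nu$ is the Taylor polynomial of
degree $2n-1$ of $y^{-n}(y^\nu-1)$ at $y=1$. Then $Q_0=1$ and
\begin{equation}\label{Q-order}
Q_\nu(y)=y^\nu+O\big((y-1)^{2n}\big)\quad\mbox{as $y\to1$.}
\end{equation}
The entire function $Q_\nu(e^{i\varphi})-e^{i\nu\varphi}$ of $(\nu,\varphi)$ is
thus divisible by $\nu\varphi^{2n}$. Taking $|\varphi|\le\pi$, we find
$\nu_0\in(0,1)$, depending only on $n$, such that for $0\le\nu\le\nu_0$
\begin{equation}\label{Q-bound}
Q_\nu(y)\ne0\ \mbox{ for $|y|\le1$,}\qquad
|Q_\nu(y)|\ge1-\frac\gamma4\,|1-y|^{2n}\ \mbox{ for $|y|=1$.}
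\end{equation}

Suppose now that $l_1,j_1,l_2,j_2$ are non-negative integers such that
\begin{equation}\label{data}
l_1>nl_2>0,\qquad\lambda(l_2,j_2)=-\beta<0,\qquad
\lambda(l_1,j_1)=-\nu\beta\ \mbox{ with }0<\nu<\nu_0.
\end{equation}
Then $g=l_2j_1-l_1j_2=\beta(l_1-\nu l_2)$ is a positive integer. The monomials
$$
X=z^{j_1}w^{l_1},\qquad Y=z^{j_2}w^{l_2},\qquad V=(-1)^n\gamma\,XY^{-n}
$$
all have positive degree in $w$. For $\delta\in\{0,1\}$, set
\begin{equation}\label{Phi-delta}
\Phi_\delta(z,w)=\big(E(Y)-\delta V\big)\big(Q_\nu(Y)-X\big)+V\chi(Y)^{2n}.
\end{equation}

\begin{pr}\label{pr-family}
Let $k$ and $s_0=0,s_1,\dots,s_k$ be non-negative integers such that every
monomial $z^jw^l$ of $\Phi_\delta$ satisfies $l\le k$ and $0\le j\le s_l$. Put
$$
r_l=2ngl\quad(l<k),\qquad r_k=2ngk+1,\qquad
\Psi=(1-z^{-g})^{2n}\sum_{l=1}^k\big(z^{s_l}+z^{2ng-r_l}\big)w^l.
$$
For all small $\varepsilon>0$, $\Phi=\Phi_\delta+\varepsilon\Psi$ is a proper
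scheme of order $2n-1$ with stencil $-r_l\le j\le s_l$, $0\le l\le k$.
\end{pr}

\dem
We treat $\Phi_\delta$ in the first two steps and $\Phi$ in the last two.
The argument $Y$ of $E$, $Q_\nu$ and $\chi$ is omitted.

\step{1}
Let $|z|=1$ and $|w|\le1$. Then $|V|\le\gamma\le|E|/3$. So
$E_\delta=E-\delta V$ does not vanish, and $|E/E_\delta-1|\le1/2$. Write
$$
\Phi_\delta=E_\delta\,Q_\nu\,(1-\Theta),\qquad
\Theta=\frac1{Q_\nu}\Big(X-\frac{V\chi^{2n}}{E_\delta}\Big).
$$
On the torus, put $\sigma=|1-Y|^{2n}=(-1)^nY^{-n}(1-Y)^{2n}$. There we have
$V\chi^{2n}=\gamma\sigma XE$ and $\gamma\sigma\le1$. By~\eqref{Q-bound},
\begin{equation}\label{Theta}
|\Theta|=\frac{|1-\gamma\sigma E/E_\delta|}{|Q_\nu|}
\le\frac{1-\gamma\sigma/2}{1-\gamma\sigma/4}\le1-\frac{\gamma\sigma}4.
\end{equation}
For fixed $z$, the function $\Theta$ is holomorphic in $|w|\le1$ and vanishes
at $w=0$. Schwarz's lemma gives $|1-\Theta|\ge1-|w|$. This excludes zeros of
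$\Phi_\delta(z,\cdot)$ in $|w|<1$ and multiple zeros on $|w|=1$.
Since $\Phi_\delta(z,0)=1$, the scheme $\Phi_\delta$ is explicit and stable.

\step{2}
On the torus, \eqref{Theta} gives $|1-Y|^{2n}\le4|1-\Theta|/\gamma$.
Since $Q_\nu(1)=1$, we also have $\Theta-X=O(|1-Y|)$, and so
$|1-X|\le|1-\Theta|+O(|1-Y|)$. Moreover $|1-\Theta|\le2$, and
$z^g=X^{l_2}Y^{-l_1}$ gives $|1-z^{-g}|\le l_2|1-X|+l_1|1-Y|$.
Hence there is a constant $K$ such that
\begin{equation}\label{lower}
|1-Y|^{2n}+|1-z^{-g}|^{2n}\le K\,|\Phi_\delta|\quad\mbox{on the torus.}
\end{equation}
For $(z,w)=(e^s,e^{-\mu s})$ we have $Y=e^{-\beta s}$ and $X=e^{-\nu\beta s}$.
By~\eqref{Q-order} and $\chi(1)=0$, both terms of~\eqref{Phi-delta} are
$O(s^{2n})$. By~\eqref{lower} with $s$ imaginary, their sum is not $o(s^{2n})$.
So $\Phi_\delta$ has order $2n-1$.

\step{3}
By~\eqref{lower}, $|\varepsilon\Psi|\le|\Phi_\delta|/2$ on the torus if
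$\varepsilon$ is small. It follows that $\Phi$ has the same order as
$\Phi_\delta$. Fix $z$ with $|z|=1$. The rational function
$\varepsilon\Psi/\Phi_\delta$ of $w$ has no pole in the open unit disc, and it
is bounded by $1/2$ on the circle, where its singularities are therefore
removable. So it is bounded by $1/2$ in the closed disc. Consequently
$\Phi(z,\cdot)$ and $\Phi_\delta(z,\cdot)$ have the same zeros there, with the
same multiplicities. Thus $\Phi$ is stable, and it is clearly explicit.

\step{4}
For $1\le l\le k$ we have $r_l\ge2ng$. The coefficient of $w^l$ in $\Psi$
therefore involves only powers $z^j$ with $-r_l\le j\le s_l$, and the two
extreme powers have positive coefficients. So the extreme coefficients of
$\Phi$ are non-zero for all small $\varepsilon>0$.

Finally, view $z\,\Phi(z,z^{2ng}w)$ as a polynomial in $w$ over $\C[z]$.
Its leading coefficient is not divisible by $z$, all the others are, and its
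constant term is $z$. By Eisenstein's criterion, $\Phi$ is irreducible over
$\C(z)$. Since $\Phi(z,0)=1$, it is irreducible in $\C[z,z^{-1},w]$.
\fin

\subsection{Failure of the conjecture}

\begin{theo}\label{th-counter}
Inequality~\eqref{conj} is false. More precisely:
\begin{itemize}
\item[(a)]
For every irrational $\mu>0$ and every $n\ge2$, there is a proper scheme with
an increasing stencil such that $S=1$ and $p=2n-1$. The same stencil carries
such a scheme for all Courant numbers close enough to $\mu$.
\item[(b)]
For every $S\ge2$, there are an open interval of Courant numbers in $(0,1)$ and
a convex increasing stencil with $S$ upwind points which carries, for each
$\mu$ in the interval, a proper scheme of order $p=4S-3$.
\end{itemize}
\end{theo}

\dem
(a) The fractional parts $\{\mu l\}$ are dense in $(0,1)$. Choose $l_2\ge1$
with $\beta=\{\mu l_2\}<\min\{\mu,1\}/n$, and then $l_1>nl_2$ with
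$\{\mu l_1\}<\nu_0\beta$. Conditions~\eqref{data} hold with
$j_1=\lfloor\mu l_1\rfloor$ and $j_2=\lfloor\mu l_2\rfloor$. We have
$$
\Phi_0=E\,(Q_\nu-X)+V(\chi^{2n}-1)+V.
$$
Since $y^n$ divides $\chi(y)^{2n}-1$, the first two terms are polynomials in $X$
and $Y$. Their monomials $z^jw^l$ satisfy $0\le j\le\mu l$. The last term
corresponds to the point $(l_*,j_*)=(l_1-nl_2,\,j_1-nj_2)$, whose frequency is
$(n-\nu)\beta\in(0,\min\{\mu,1\})$. Therefore
$$
j_*=\lfloor\mu l_*\rfloor+1\le\lfloor\mu(l_*+1)\rfloor.
$$
Take $k$ large, $s_{l_*}=j_*$, and $s_l=\lfloor\mu l\rfloor$ for $l\ne l_*$.
The stencil of Proposition~\ref{pr-family} is then increasing, and $(l_*,j_*)$
is its only upwind point. Only finitely many strict inequalities on $\mu$ have
been used, so the construction persists near $\mu$.

\medskip
(b) Let $n=2S-1$, $Y=zw^2$ and $X=z^{n+1}w^{2n+1}$, so that $g=1$.
Let $\mu$ be slightly larger than $(n+1)/(2n+1)$. Then $\beta=2\mu-1$ satisfies
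$2n<1/\beta<2n+1$, and $\nu\beta=(2n+1)\mu-n-1$ is small and positive.
So~\eqref{data} holds. This time we use
$$
\Phi_1=E\,(Q_\nu-X)+V(\chi^{2n}-Q_\nu)+VX.
$$
Since $y^n$ divides $\chi(y)^{2n}-Q_\nu(y)$, the first two terms involve only
the monomials $Y^m$ and $XY^m$ with $m\ge0$. The last term corresponds to the
point $(2n+2,n+2)$.

Fix a large odd $k$, depending only on $n$. Take as stencil the lattice points
of the convex quadrilateral with vertices
$$
(0,0),\qquad(2n+2,\,n+2),\qquad\Big(k,\frac{k+1}2\Big),\qquad(k,\,-2nk-1).
$$
Its two upper edges have positive slopes, and its lower edge gives the numbers
$r_l$ of Proposition~\ref{pr-family}. So the stencil is convex and increasing.
Along the upper edges, the quantity $\rho=2j-l$ increases linearly from $0$ to
$2$ and then decreases linearly to $1$. The points of the stencil with $j\ge0$
are therefore the following ones, all with $0\le l\le k$:
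\begin{itemize}
\item those with $\rho\le0$;
\item those with $\rho=1$ and $l\ge n+1$, that is $l=n+2,n+4,\dots$, since $l$
and $n$ are odd;
\item the vertex $(2n+2,n+2)$, where $\rho=2$.
\end{itemize}
They include all the monomials of $\Phi_1$, so Proposition~\ref{pr-family}
yields a proper scheme of order $2n-1=4S-3$.
Since $2\lambda(l,j)=\rho-\beta l$, the upwind points are the vertex and the
points with $\rho=1$ and $n+2\le l\le2n-1$. Their number is $1+(n-1)/2=S$.
\fin

\subsection{Particular cases}

\begin{exam}
\textsl{Case $S=1$, $p=3$:} take $n=2$, $Y=zw^2$, $X=z^3w^5$ and $\mu$ slightly
larger than $3/5$. Then $\nu=(5\mu-3)/(2\mu-1)$. The minimum of
$|1+y+y^2/2|^2$ on the closed unit disc is $1/8$, so $\gamma=1/192$ and
$$
\Phi_0=\Big(1+Y+\frac{Y^2}2\Big)^4\big(Q_\nu(Y)-z^3w^5\big)
+\frac{zw}{192}\Big(1-\frac{Y^2+Y^3}2\Big)^4.
$$
One can take $k=26$. The only upwind point is $(1,1)$.
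\end{exam}

\begin{exam}
\textsl{Case $S=2$, $p=5$:} in part (b), $\mu$ is slightly larger than $4/7$.
The two upwind points of the convex stencil are $(5,3)$ and $(8,5)$.
\end{exam}

\section{The corrected barrier}\label{sect-barrier}

We return to an arbitrary stable scheme. We first compare the Laplace
transforms of $\tilde F$ and $G$ (Subsection~\ref{sub-laplace}), and next
build a polynomial which cancels the poles coming from the upwind points
(Subsection~\ref{sub-weight}). The barrier is proved in
Subsection~\ref{sub-bound}. The letter $C$ denotes absolute constants, which
may change from line to line.

\subsection{Laplace transforms}\label{sub-laplace}

Let $\hat F$ and $\hat G$ be the Laplace transforms of $\tilde F$ and $G$.
We have $\sum\alpha_\lambda\lambda^m=0$ for $0\le m<N$, so~\eqref{Ftilde} gives
\begin{equation}\label{Fhat}
\hat F(\zeta)=\sum_{\lambda\in\Lambda}\frac{\alpha_\lambda}{\zeta-\lambda}
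=\frac1{\zeta^N}\sum_{\lambda\in\Lambda}
\frac{\alpha_\lambda\lambda^N}{\zeta-\lambda}.
\end{equation}
By Theorem~\ref{th-fact} and P\'olya's theorem, $\hat G$ is odd and holomorphic
in $\C\setminus[-d,d]$. It is not identically zero, and
\begin{equation}\label{Ghat}
\hat G(\zeta)=O\big(|\zeta|^{-(N-k+1)}\big)\quad\mbox{as $\zeta\to\infty$.}
\end{equation}
Each of these two transforms is controlled by the values of the other one
further to the right.

\begin{lm}\label{lm-transfer}
Assume $N\ge2k+1$, and let $(\hat f_1,\hat f_2)$ be $(\hat F,\hat G)$ or
$(\hat G,\hat F)$. If the distance from $\zeta$ to $(-\infty,d]$ exceeds $1$,
then
$$
|\hat f_1(\zeta)|\le e^{Ck}\int_0^\infty a^k
\max_{|\omega|=1}|\hat f_2(\zeta+a+\omega)|\,da.
$$
\end{lm}

\dem
By~\eqref{fact}, the original functions satisfy
$f_1(s)=H(s)(1+s/k)^{2k+2}f_2(s)$, where $H(s)=h(s)^{\pm k}(1+s/k)^{-2k-2}$.
By~\eqref{harnack},
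$$
|H(s)|\le\Big(\frac k{\Re s}\Big)^k\,\Big|1+\frac sk\Big|^{-2}.
$$
Hence $H(s)=\int_0^\infty\kappa(a)e^{-as}\,da$, where $\kappa$ is given by the
Bromwich integral on any line $\Re s=s'>0$. The choice $s'=k/a$ yields
$|\kappa(a)|\le\frac k2(ea)^k$.

We have $\int_0^\infty|\kappa(a)|e^{-as}\,da=O(s^{-k-1})$ for $s>0$, while
$f_2(s)=O(s^{k+1})$ at the origin. For $\Re\zeta>d$, Fubini's theorem thus gives
$$
\hat f_1(\zeta)=\int_0^\infty\kappa(a)\,
\Big[\Big(1-\frac1k\frac{\partial}{\partial\zeta}\Big)^{2k+2}\hat f_2\Big]
(\zeta+a)\,da.
$$
By Cauchy's estimates, the bracket has modulus at most
$\max_{|\omega|=1}|\hat f_2(\zeta+a+\omega)|$ times
$$
\sum_{m=0}^{2k+2}\binom{2k+2}{m}\frac{m!}{k^m}\le\sum_{m=0}^{2k+2}4^m\le e^{Ck}.
$$
By \eqref{Fhat} and~\eqref{Ghat}, this maximum is $O(a^{-k-2})$ as
$a\to\infty$, locally uniformly in $\zeta$ on the connected region of the
statement. The identity extends to that region by analytic continuation, and
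the lemma follows.
\fin

\subsection{A polynomial weight}\label{sub-weight}

Put
$$
D=100(d+2),\qquad b=\sqrt{D\log D},\qquad n_0=\lceil16(k+1)b\rceil,
$$
and note that $32\le b\le D/6$. We write $A\preceq B$ for $A\le D^{Ck}B$.
Let $\theta_l\in(-1,0]$ be congruent to $-\mu l$ modulo $1$, and define
$$
\Pi_l(\zeta)=\prod_{|j|\le S_l+2}(\zeta-\theta_l-j),\qquad
\Pi=\prod_{l=0}^k\Pi_l,\qquad W(\zeta)=\zeta^{n_0}\,\Pi(\zeta).
$$
The polynomial $W$ is real, and
\begin{equation}\label{degree}
\deg W=2S+5(k+1)+n_0.
\end{equation}
It vanishes at every point of $\Lambda\cap[-1,\infty)$, and all its zeros lie in
$I=[-D/2,D/2]$. Let $\cO$ be the set of points at distance at least $b/2$
from $I$. If $\zeta\in\cO$ and $\Re\zeta\ge-1$, then $\zeta+a\in\cO$ for all
$a\ge0$.

\begin{lm}\label{lm-weight}
For $\zeta\in\cO$, we have
\begin{align}
&|W(\zeta+\omega)|\preceq|W(\zeta)|\preceq|W(\zeta+\omega)|
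&&\mbox{if $|\omega|\le2$,}\label{W1}\\
&|W(-\zeta)|\preceq|W(\zeta)|,\label{W2}\\
&(1+a/|\zeta|)^{k+2}\,|W(\zeta)|\preceq|W(\zeta+a)|
&&\mbox{if $\Re\zeta\ge-1$ and $a\ge0$,}\label{W3}\\
&\int_0^\infty\frac{a^k\,da}{|W(\zeta+a)|}\preceq\frac{|\zeta|^{k+1}}{|W(\zeta)|}
&&\mbox{if $\Re\zeta\ge-1$.}\label{W4}
\end{align}
\end{lm}

\dem
The zeros of $\Pi_l$ have spacing $1$ and there are fewer than $D$ of them.
At points within distance $2$ of $\cO$, we therefore have
$|\Pi_l'/\Pi_l|\le C\log D$ and $n_0/|\zeta|\le Ck$. So a displacement of length
at most $2$ from a point of $\cO$ changes each $|\Pi_l|$ by a factor at most
$D^C$, and $|\zeta|^{n_0}$ by a factor at most $e^{Ck}$. This proves~\eqref{W1}.
It also proves~\eqref{W2}, because
$|\Pi_l(-\zeta)|=|\Pi_l(\zeta+2\theta_l)|$.

In proving~\eqref{W3} we may assume $\Re\zeta\ge0$, by~\eqref{W1}. Then
$$
\bigg|\frac{\Pi_l(\zeta+1)}{\Pi_l(\zeta)}\bigg|
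=\bigg|\frac{\zeta-\theta_l+S_l+3}{\zeta-\theta_l-S_l-2}\bigg|\ge1.
$$
We apply this $\lfloor a\rfloor$ times and treat the fractional part of $a$ as
above. This gives $|\Pi(\zeta)|\preceq|\Pi(\zeta+a)|$. Next,
$|\zeta+a|\ge\max\{|\zeta|,(|\zeta|+a)/\sqrt2\}$ and $n_0\ge k+2$,
whence~\eqref{W3}. Integration yields~\eqref{W4}.
\fin

\subsection{Bound on the order}\label{sub-bound}

\begin{theo}\label{th-barrier}
There is an absolute constant $C$ such that every stable scheme with $k+1$
levels satisfies
\begin{align}
p&\le2S+Ck\sqrt{(d+2)\log(d+2)},\label{bound-S}\\
p&\le2R^*+Ck\sqrt{(d^*+2)\log(d^*+2)}.\label{bound-R}
\end{align}
\end{theo}

\dem
Put $m=N-k+1-\deg W$. By~\eqref{degree}, inequality~\eqref{bound-S} will follow
from $m\le Ckb$. We may therefore assume $m\ge4(k+1)$. Then $N>\deg W$, and
Lemma~\ref{lm-transfer} applies.

Let $\cE$ be the ellipse with foci $\pm D$ and minor semi-axis $b$. It
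surrounds the rectangle $|\Re\zeta|\le3D/4$, $|\Im\zeta|\le b/2$, so $\cE$ and
its exterior lie in $\cO$. Define $\epsilon>0$ by $\sinh\epsilon=b/D$, and set
$$
M=\max_{\cE}|W\hat G|>0,\qquad M'=Me^{-m\epsilon/2}.
$$
In four steps, passing from $\hat G$ to $\hat F$ and back, we show that
$M\preceq M'$.

\step{1}
Write $\zeta=\frac D2(v+v^{-1})$ with $|v|>1$, and put $\Gamma=\log|v|$.
Then $\cE=\{\Gamma=\epsilon\}$, $|\Im\zeta|\le D\sinh\Gamma$ and
$|\zeta|\le De^\Gamma$. By~\eqref{Ghat}, the function $v^mW\hat G$ is
holomorphic outside $\cE$, including at infinity. By the maximum principle,
$$
|W\hat G|\le Me^{-m(\Gamma-\epsilon)}\quad\mbox{outside $\cE$.}
$$
If $|\Im\zeta|\ge3b$, then $\sinh\Gamma\ge3b/D\ge\sinh2\epsilon$, so that
$\Gamma-\epsilon\ge\epsilon/2+\Gamma/4$. Since $m\ge4(k+1)$, we obtain
$$
|W(\zeta)\hat G(\zeta)|\le M'\,(D/|\zeta|)^{k+1}
\quad\mbox{for $|\Im\zeta|\ge3b$.}
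$$
Lemma~\ref{lm-transfer} and~\eqref{W1} now give
\begin{equation}\label{F-far}
|\hat F(\zeta)|\preceq\frac{M'}{|\Im\zeta|^{k+1}}
\int_0^\infty\frac{a^k\,da}{|W(\zeta+a)|}\quad\mbox{for $|\Im\zeta|\ge4b$.}
\end{equation}
In particular, by~\eqref{W4},
\begin{equation}\label{F-line}
|W(\zeta)\hat F(\zeta)|\preceq M'
\end{equation}
for $\zeta=-1+i\eta$ with $|\eta|\ge4b$. The next two steps
extend~\eqref{F-line} to $|\eta|\le4b$.

\step{2}
Let $\zeta_0=-1+4ib$. By \eqref{W1}, \eqref{W2} and~\eqref{W3}, for all real $u$,
$$
\Big(1+\frac{|u|}{4b}\Big)^{k+2}|W(\zeta_0)|\preceq|W(u\pm4ib)|.
$$
Insert this in~\eqref{F-far}, with $\zeta=\xi\pm4ib$ and $u=\xi+a$. Using
$a\le(4b+|\xi|)(1+|u|/4b)$, we get
\begin{equation}\label{F-horizontal}
|\hat F(\xi\pm4ib)|\preceq\frac{M'\,(D+|\xi|)^k}{|W(\zeta_0)|}
\quad\mbox{for all real $\xi$.}
\end{equation}
The poles of $\hat F$ lie in $k+1$ cosets of $\Z$. We cancel them with
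$$
\Sigma(\zeta)=\prod_{l=0}^k\sin\pi(\zeta-\theta_l).
$$
By the first expression in~\eqref{Fhat}, $\Sigma\hat F$ is entire and bounded in
the strip $|\Im\zeta|\le4b$. On the edges of the strip we have
$|\Sigma(\zeta)|\le2^{k+1}|\Sigma(\zeta_0)|$ and
$|\zeta+2iD|\ge(D+|\Re\zeta|)/2$. Apply the Phragm\'en--Lindel\"of principle in
the strip to $\Sigma\hat F/(\zeta+2iD)^k$. By~\eqref{F-horizontal},
\begin{equation}\label{F-segment}
|\Sigma(\zeta)\hat F(\zeta)|\preceq M'\,
\bigg|\frac{\Sigma(\zeta_0)}{W(\zeta_0)}\bigg|
\quad\mbox{for $\zeta=-1+i\eta$, $|\eta|\le4b$.}
\end{equation}

\step{3}
Let $\zeta=-1+i\eta$ with $0\le\eta\le4b$. The zeros of the entire function
$\Sigma/\Pi$ are the points $\theta_l+j$ with $|j|\ge S_l+3$. The product
formula for the sine gives
$$
\frac{\partial}{\partial\eta}\log\bigg|\frac\Sigma\Pi(\zeta)\bigg|
=\sum_{l=0}^k\ \sum_{|j|\ge S_l+3}\frac{\eta}{(1+\theta_l+j)^2+\eta^2}
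\le(k+1)\sum_{j\ne0}\frac\eta{j^2+\eta^2}\le\pi(k+1).
$$
Thus $|(\Pi/\Sigma)(\zeta)|\le e^{\pi(k+1)(4b-\eta)}|(\Pi/\Sigma)(\zeta_0)|$.
On the other hand, $n_0/|\zeta_0|\ge16(k+1)/5>\pi(k+1)$, so that
$$
\bigg|\frac\zeta{\zeta_0}\bigg|^{n_0}
\le\exp\Big(-\frac{n_0}{|\zeta_0|}\big(|\zeta_0|-|\zeta|\big)\Big)
\le e^{-\pi(k+1)(4b-\eta-1)}.
$$
Multiplying these bounds, we find
$|(W/\Sigma)(\zeta)|\preceq|(W/\Sigma)(\zeta_0)|$. By conjugation, the same
holds for $-4b\le\eta\le0$. Together with~\eqref{F-segment}, this
proves~\eqref{F-line} on the whole line $\Re\zeta=-1$.

\step{4}
The function $W\hat F$ is holomorphic in the half-plane $\Re\zeta\ge-1$.
It tends to $0$ at infinity there, by~\eqref{Fhat} and $N>\deg W$.
So~\eqref{F-line} holds throughout this half-plane.

Let $\zeta\in\cE$ with $\Re\zeta\ge0$. We use Lemma~\ref{lm-transfer} in the
other direction, then \eqref{W1} and~\eqref{W4}, and finally $|\zeta|\le2D$:
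$$
|\hat G(\zeta)|\preceq M'\int_0^\infty\frac{a^k\,da}{|W(\zeta+a)|}
\preceq\frac{M'\,|\zeta|^{k+1}}{|W(\zeta)|}\preceq\frac{M'}{|W(\zeta)|}.
$$
Since $\hat G$ is \textbf{odd}, \eqref{W2} extends this bound to the left half
of $\cE$. Hence $M\le D^{Ck}Me^{-m\epsilon/2}$. As $\epsilon\ge b/(2D)$,
$$
m\le\frac{CkD\log D}{b}=Ckb,
$$
which proves~\eqref{bound-S}.

Neither Section~\ref{sect-fact} nor the argument above uses the sign of $\mu$.
They use the integers $S_l\ge0$ only as upper bounds for the frequencies of
level $l$. We may therefore apply them to $\Phi(1/z,w)$ and $-\mu$, with
$R_l^*$ in place of $S_l$. This gives~\eqref{bound-R}.
\fin

\begin{rem}
The remainder in~\eqref{bound-S} must grow with $k$, by
Theorem~\ref{th-counter}(a). Conversely, \eqref{bound-S} shows that a stable
scheme with $S=1$ has order at most $Ck$.
\end{rem}

\subsection{Particular cases}

We begin with a fixed number of levels. Since $d\le S$ and $d^*\le R^*$,
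Theorem~\ref{th-barrier} and~\eqref{Rstar} give the asymptotic form of the
conjecture.

\begin{co}
Fix $k$ and $\mu$, and put $L=\min\{R,S\}$. Uniformly over all stable schemes
with $k+1$ levels,
$$
p\le2L+O\big(\sqrt{L\log L}\,\big)\quad\mbox{as $L\to\infty$.}
$$
\end{co}

For convex stencils which straddle the characteristic, the number of levels
drops out.

\begin{co}\label{co-convex}
Consider a stable scheme whose stencil is convex and satisfies $s_l>\mu l$ for
$1\le l\le k$. Then
$$
p\le\bigg(2+C\sqrt{\frac{\log(d+2)}{d+2}}\,\bigg)S
\qquad\mbox{and}\qquad
p\le\bigg(2+C\sqrt{\frac{\log(d^*+2)}{d^*+2}}\,\bigg)R.
$$
In particular, $p\le C\min\{R,S\}$ with an absolute constant.
\end{co}

\dem
Let $f(l)$ be the maximum of $j-\mu l$ on the section at level $l$ of the convex
hull of the stencil. Then $f$ is concave and non-negative, and
$|f(l)-S_l|\le1$. Hence
$$
S+k+1\ge\sum_{l=0}^kf(l)\ge\frac k2\,\max_lf(l)\ge\frac k2\,(d-1).
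$$
The hypothesis gives $S\ge k$, so $k(d+2)\le9S$. Inserting this
in~\eqref{bound-S} proves the first bound. The second follows in the same way
from~\eqref{bound-R}, since here $R^*=R\ge k$.
\fin

The remainder in Theorem~\ref{th-barrier} comes from the argument of $F$ on the
imaginary axis. When this argument stays within $[-\pi/2,\pi/2]$, the
conjectured inequality holds exactly, for any stencil.

\begin{pr}\label{pr-positive}
Assume that $\Re F(i\varphi)\ge0$ for all real $\varphi$, and that this function
is not identically zero. Then $p\le2\min\{R,S\}$.
\end{pr}

\dem
We may assume $p\ge1$. Write $F(s)=\sum a_\lambda e^{\lambda s}$, and let
$m\le p$ be odd and positive. The moments of $(a_\lambda)$ of orders
$0,\dots,m$ vanish. In $\Re F(i\varphi)=\sum a_\lambda\cos\lambda\varphi$, we
may thus subtract from each cosine its Taylor polynomial of degree $m-1$.
Integrating term by term, with $m$ integrations by parts, we get
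$$
0<\int_0^\infty\frac{\Re F(i\varphi)}{\varphi^{m+1}}\,d\varphi
=\frac{(-1)^{(m+1)/2}\pi}{2\,m!}\sum_\lambda a_\lambda|\lambda|^m
=\frac{(-1)^{(m+1)/2}\pi}{m!}\sum_{\lambda>0}a_\lambda\lambda^m.
$$
So the function $m\mapsto\sum_{\lambda>0}a_\lambda\lambda^m$ takes non-zero
values of alternating signs at $\lceil p/2\rceil$ points. By Rolle's theorem, a
non-zero combination of $S$ real exponentials has at most $S-1$ real zeros.
Hence $\lceil p/2\rceil\le S$. The negative frequencies give
$\lceil p/2\rceil\le R$ in the same way.
\fin

\begin{exam}
Proposition~\ref{pr-positive} applies to every explicit scheme with
$\sum_{l\ge1}|a_l(z)|\le1$ on the unit circle, since $\Re F(i\varphi)$ is then
non-negative with mean value $1$. For $k=1$ this condition is stability itself,
and we recover the known barrier for explicit two-level
schemes~\cite{is83,js87}.
\end{exam}

\end{document}
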